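\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

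\title{A separable Banach space of uncountable Scott rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable real Banach space whose Scott rank, in the sense of Fokina, Friedman, Koerwien and Nies, is $\omega_1$. This answers a question of T\"ornquist, both for the metric signature and for the signature that includes the linear operations. Every separable Banach space is $1$-complemented in such a space. The rank is bounded from below by means of the Schreier families, which are encoded in the determinants of orthogonal maps. A main step is an exact lifting theorem for the left-universal operators of Gurari\u\i\ type: an isometry of the range lifts to an isometry fixing a given finite-dimensional subspace, provided that it fixes the image of this subspace and the functionals norming it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
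\tableofcontents

\section{Introduction}\label{S:1}

Two finite tuples in a metric space are \emph{conjugate} if a surjective isometry carries one to the other. The Scott analysis approximates conjugacy by a decreasing transfinite sequence of back-and-forth relations $\equiv_\alpha$, and the \emph{Scott rank} is the stage at which this sequence becomes constant. A countable structure has countable Scott rank. A Polish metric space, that is, a complete separable one, is determined by a countable subset, but the moves in the back-and-forth game range over all of its points and have to be answered exactly. Fokina, Friedman, Koerwien and Nies \cite{FFKN} found Polish metric spaces of arbitrarily large countable Scott rank, and asked whether the rank is always countable. Doucha \cite{Dou} proved that it is at most $\omega_1$, and Chan \cite{Cha} proved that it is countable for proper spaces and for rigid spaces. The continuous Scott rank of Ben Yaacov, Doucha, Nies and Tsankov \cite{BDNT}, for which approximate answers suffice, is a different invariant and is always countable.

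The problem for general metric spaces is the subject of a recent paper of T\"ornquist, who also raised its linear version \cite[Problem 7]{Tor}.

\begin{prob}\label{P:1}
Is there a separable Banach space of Scott rank $\omega_1$?
\end{prob}

As pointed out in \cite{Tor}, there are really two questions, since the linear operations may or may not belong to the signature. We write $\sr(X)$ for the rank of $X$ as a metric space, and $\equiv^{\lin}_\alpha$ and $\sr^{\lin}(X)$ for the notions which take the linear structure into account. Our main result answers both questions positively. All Banach spaces in this paper are real.

\begin{thmAlfa}\label{T:A}
There is a separable Banach space $X$ with the following property: for every countable ordinal $\xi$ there are unit vectors $a\equiv^{\lin}_\xi b$ in $X$ such that no surjective linear isometry of $X$ maps $a$ to $b$. Consequently,
\[\sr(X)=\sr^{\lin}(X)=\omega_1.\]
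Moreover, $X$ can be chosen to contain a $1$-complemented isometric copy of any given separable Banach space.
\end{thmAlfa}

It is tempting to start from a metric example $M$ and to pass, say, to the Lipschitz-free space over $M$. The difficulty is that one vector, being an infinite sum, can record a whole dense sequence of $M$, and that the Scott rank is countable as soon as one finite tuple has a trivial stabilizer (Remark \ref{R:stab}). We therefore need a space in which finitely many vectors always leave much of an isometry undetermined.

The information that we hide consists of determinants. The values of an orthogonal map of $\R^n$ on fewer than $n$ vectors say nothing about its determinant. Up to a sign, an isometry of our space induces orthogonal maps $\gamma_s$, indexed by the nodes of a tree, on Euclidean spaces whose dimensions grow with the length of $s$. One part of the space forces the signs $\det\gamma_s$ to satisfy a continuity condition at every node, although a finite tuple can test this condition at only finitely many nodes. A second part provides continuum many sets of nodes. On any one of them a suitable pair of vectors determines all the $\gamma_s$, yet a finite tuple can do so for only finitely many of these sets. Among the sets are copies of the complements of all the Schreier families, and this produces the unbounded ranks.

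The second part is the domain of a left-universal operator of Cabello S\'anchez, Garbuli\'nska-W\k{e}grzyn and Kubi\'s \cite{CGK,GK}. These are the operators $q\colon U\to Y$ with the left-Gurari\u\i\ property, which is recalled in Section \ref{S:3}. A \emph{lift} of a surjective linear isometry $\gamma$ of $Y$ is a surjective linear isometry $g$ of $U$ such that $qg=\gamma q$.

\begin{thmAlfa}\label{T:B}
Let $q\colon U\to Y$ be an operator between separable Banach spaces with the left-Gurari\u\i\ property, and let $E\subset U$ be a finite-dimensional subspace. Let $\gamma$ be a surjective linear isometry of $Y$ which fixes $q(E)$ pointwise and satisfies $y^*\gamma=y^*$ for every $y^*\in B_{Y^*}$ with $\|y^*q|_E\|=1$. Then $\gamma$ has a lift which fixes $E$ pointwise.
\end{thmAlfa}

The uniqueness and almost homogeneity theorems of \cite{GK} give lifts which move $E$ arbitrarily little, but this is not enough in a game with exact moves. For the Gurari\u\i\ space itself, the role of norming functionals in exact homogeneity goes back to Lusky \cite{Lus}, and was studied in depth by Ben Yaacov and Henson \cite{BH}. Proposition \ref{P:pin} shows that the hypothesis on functionals cannot be omitted.

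Section \ref{S:2} contains the ordinal and combinatorial tools. The two parts of the space are built in Sections \ref{S:3} and \ref{S:4}, and are put together in Section \ref{S:5}.

\section{Preliminaries}\label{S:2}

We write $\N=\{1,2,\dots\}$. Euclidean and Hilbertian norms are denoted by $|\cdot|$, and $O(W)$ is the orthogonal group of a Euclidean space $W$.

\subsection{Scott rank and the boundedness principle}
For tuples $\bar a,\bar b$ of the same finite length in a metric space $M$, write $\bar a\equiv_0\bar b$ if $d(a_i,a_j)=d(b_i,b_j)$ for all $i,j$. For $\alpha>0$, write $\bar a\equiv_\alpha\bar b$ if for every $\beta<\alpha$ and every $c\in M$ there are $d,d'\in M$ such that $\bar ac\equiv_\beta\bar bd$ and $\bar ad'\equiv_\beta\bar bc$. The rank $\sr(M)$ is the least $\alpha$ such that $\equiv_\alpha$ and $\equiv_{\alpha+1}$ agree on all tuples. In that case $\equiv_\alpha$ agrees with all the later relations.

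In a Banach space, $\bar a\equiv_0^{\lin}\bar b$ means that $\|\sum t_ia_i\|=\|\sum t_ib_i\|$ for all scalars $t_i$. The relations $\equiv^{\lin}_\alpha$ and the rank $\sr^{\lin}$ are obtained from it by the same recursion. Note that $\bar a\equiv^{\lin}_\alpha\bar b$ implies $(0,\bar a)\equiv_\alpha(0,\bar b)$.

We use the Kunen--Martin theorem, which states that a well-founded analytic relation on a Polish space has countable rank \cite[Theorem 31.1]{Kec}. Its application to trees of partial embeddings is due to Bourgain \cite{Bou} for Banach spaces. A version for metric spaces, with lower estimates coming from Schreier families, appears in \cite{BLMS}. When $\cA$ is a singleton, the next statement is Doucha's theorem \cite{Dou}.

\begin{prop}\label{P:bound}
Let $M$ be a Polish metric space and let $\cA\subset M^k\times M^k$ be a Borel set of non-conjugate pairs. There is $\alpha<\omega_1$ such that $\bar a\not\equiv_\alpha\bar b$ for all $(\bar a,\bar b)\in\cA$.
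\end{prop}

\begin{proof}
Fix a dense sequence $(d_i)$ in $M$. Let $T(\bar a,\bar b)$ be the tree of all finite sequences $(c_i,c_i')_{i\le n}$ in $M^2$ such that
\[(\bar a,d_1,c_1',\dots,d_n,c_n')\equiv_0(\bar b,c_1,d_1,\dots,c_n,d_n).\]
An infinite branch yields a surjective isometry taking $\bar a$ to $\bar b$. Hence proper extension, on the disjoint union of the trees $T(\bar a,\bar b)$ with $(\bar a,\bar b)\in\cA$, is a well-founded Borel relation, and its rank is countable. On the other hand, by induction on $\zeta$, a node has rank at least $\zeta$ if the two tuples displayed above are $\equiv_{2\cdot\zeta}$-equivalent.
\end{proof}

Thus $\equiv_{\omega_1}$ is conjugacy, and $\sr(M)\le\omega_1$. By the Mazur--Ulam theorem, $\equiv^{\lin}_{\omega_1}$ is conjugacy under surjective linear isometries, so $\sr^{\lin}(X)\le\omega_1$ for every separable Banach space $X$.

\begin{rem}\label{R:stab}
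Suppose that some $\bar u\in M^m$ has trivial stabilizer in the isometry group $G$ of $M$. The set of pairs $(\bar a\bar u,g(\bar a\bar u))$, with $\bar a\in M^k$ and $g\in G$, is then an injective continuous image of a Polish space, hence Borel. Proposition \ref{P:bound}, applied to its complement in $(M^k\times\{\bar u\})\times M^{k+m}$, gives $\alpha_k<\omega_1$ such that $\equiv_{\alpha_k+m}$ is conjugacy on $M^k$. Therefore $\sr(M)<\omega_1$. For rigid spaces, see \cite{Cha}.
\end{rem}

\subsection{Schreier families and signs on a tree}\label{S:tree}
We identify finite subsets of $\N$ with increasing sequences. Let $\cS_\alpha$, $\alpha<\omega_1$, be the Schreier families of Alspach and Argyros \cite{AA}, with $\emptyset$ included. Each $\cS_\alpha$ is a well-founded tree, and it is \emph{spreading}, meaning that it is stable under moving the elements of a set to the right. Its derived trees $\cS_\alpha^\zeta$ are obtained by removing the maximal nodes at successor steps and by intersecting at limit steps. One has $\emptyset\in\cS_\alpha^{\omega^\alpha}$. The derived trees are again spreading, so that
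\begin{equation}\label{E:spread}
F\in\cS_\alpha^{\zeta+1}\iff F\cup\{m\}\in\cS_\alpha^\zeta\text{ for all large }m.
\end{equation}

Let $\T$ be the tree of finite sequences $s=(\sigma_1,\dots,\sigma_n)$ of non-empty finite binary words in which each word is a proper initial segment of the next. We write $|s|=n$, and we include the root $\emptyset$. Enumerate without repetition the immediate successors of each $s\in\T$ as $s[1],s[2],\dots$. A function $\beta\colon\T\to\{-1,1\}$ is \emph{continuous at $s$} if $\beta(s[m])=\beta(s)$ for all large $m$. Continuity at every node is continuity on the sequential space of Arhangel'ski\u\i\ and Franklin \cite{AF}.

For $\mu\in2^\N$ and $F=\{m_1<\dots<m_n\}$, put $\mu_F=(\mu|m_1,\dots,\mu|m_n)\in\T$. Let $F_1,F_2,\dots$ enumerate the finite subsets of $\N$ without repetition, and define
\[T_\mu=\{\mu_{F_i}\colon i\in\N\},\qquad D_\mu=\{\mu_{F_i}\colon\mu(i)=1\}.\]
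So $\mu$ selects a subtree $T_\mu$ of $\T$ and also codes a subset $D_\mu$ of it. For each $s\in\T$, the set $\{\mu\colon s\in D_\mu\}$ is clopen.

\begin{lem}\label{L:signs}
Let $\xi_0<\omega_1$. There are $\kappa\in2^\N$ and sets $\cP(N,\xi)\subset\{-1,1\}^\T$, for integers $N\ge0$ and ordinals $\xi\le\xi_0$, with the following properties.
\begin{enumerate}
\item[(a)] $\cP(0,\xi_0)\ne\emptyset$.
\item[(b)] Every $\beta\in\cP(N,\xi)$ is continuous at all $s$ with $|s|<N$.
\item[(c)] If $\beta\in\cP(N,\xi)$, $N'>N$ and $\xi'<\xi$, then some $\beta'\in\cP(N',\xi')$ agrees with $\beta$ on $\{s\colon|s|\le N\}$, on $D_\kappa$, and on every $D_\mu$ such that $\mu|N\ne\kappa|N$.
\item[(d)] A function which is continuous at every node does not agree on $D_\kappa$ with any member of $\cP(N,\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\alpha<\omega_1$ with $\omega^\alpha\ge\omega\xi_0$. Let $\kappa(i)=1$ exactly when $F_i=\emptyset$ or $F_i\notin\cS_\alpha$. Say that a non-empty subtree $\cB$ of $\cS_\alpha$ has \emph{type $(N,\xi)$} if
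\begin{itemize}
\item its members have at most $N$ elements;
\item those with exactly $N$ elements lie in $\cS_\alpha^{\omega\xi}$;
\item if $F\in\cB$ and $|F|<N$, then $F\cup\{m\}\in\cB$ for all large $m$.
\end{itemize}
Given $s\in\T$, let $\kappa_F$ be its longest initial segment in $T_\kappa$. Put $\beta_\cB(s)=-1$ if $F\in\cB$, and $\beta_\cB(s)=1$ otherwise. We let $\cP(N,\xi)$ consist of the functions $\beta_\cB$ with $\cB$ of type $(N,\xi)$.

The tree $\{\emptyset\}$ gives (a). For (b), an immediate successor of $s$ which is not in $T_\kappa$ has the same sign as $s$. Successors in $T_\kappa$ exist only when $s=\kappa_F$, and they are the nodes $\kappa_{F\cup\{m\}}$ with $m>\max F$. If $F\notin\cB$, they all have sign $1$. If $F\in\cB$ and $|F|<N$, all but finitely many have sign $-1$.

For (c), let $\beta=\beta_\cB$. Form $\cB'$ by adding to $\cB$ every $F$ such that $N<|F|\le N'$, the first $N$ elements of $F$ form a member of $\cB$, and $F\in\cS_\alpha^{\omega\xi'+(N'-|F|)}$. Since $\omega\xi'+(N'-N)<\omega\xi$, it follows from \eqref{E:spread} that $\cB'$ is a tree of type $(N',\xi')$. If $\beta_{\cB'}(s)\ne\beta_\cB(s)$, the longest initial segment of $s$ in $T_\kappa$ is $\kappa_F$ for some $F\in\cS_\alpha$ with $|F|>N$. Thus $|s|>N$ and $s\notin D_\kappa$, and $s\in T_\mu$ forces $\mu|N=\kappa|N$.

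Finally, suppose that $\beta$ is everywhere continuous and agrees with some $\beta_\cB$ on $D_\kappa$. The family $\{F\colon\beta(\kappa_F)=-1\}$ contains $\emptyset$ and is included in $\cS_\alpha$. By continuity it has no maximal node, which contradicts the well-foundedness of $\cS_\alpha$.
\end{proof}

Throughout the paper we use the notation
\[H_s=\R^{|s|+1},\qquad H=\Big(\bigoplus_{s\in\T}H_s\Big)_{\ell_2},\qquad\cO=\prod_{s\in\T}O(H_s).\]
The group $\cO$ acts on $H$ coordinatewise. For $\gamma\in\cO$, we denote by $\det\gamma$ the function $s\mapsto\det\gamma_s$.

\subsection{Encoding seminorms in a norm}
The next lemma allows us to work with countably many seminorms instead of one norm, and with pairs instead of single vectors. It is a variant of the renormings used by Bellenot \cite{Bel} and Jarosz \cite{Jar} to control isometry groups.

\begin{lem}\label{L:name}
Let $(p_i)$ be a sequence of continuous seminorms on a Banach space $X_0$. There is an equivalent norm on $X=\R^2\oplus X_0\oplus X_0\oplus c_0$, for which the first copy of $X_0$ is isometric to $X_0$ and $1$-complemented, such that the following hold.
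\begin{enumerate}
\item[(i)] If $E\subset X_0$ is a subspace and a linear map $\Phi\colon E\to X_0$ preserves the norm and every $p_i$, then $\widehat\Phi=\id\oplus\Phi\oplus\Phi\oplus\id$ is isometric on $\widehat E=\R^2\oplus E\oplus E\oplus c_0$.
\item[(ii)] If $r\ne0$ and a surjective linear isometry of $X$ maps $(r,x_1,x_2,0)$ to $(r,x_1',x_2',0)$, then a surjective linear isometry of $X_0$ which preserves every $p_i$ maps $x_1$ to $x_1'$ and $x_2$ to $x_2'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi_1$ be the maximum norm on $X_1=X_0\oplus X_0\oplus c_0$. Let $\pi_2,\pi_3,\dots$ list the seminorms whose values at $(x,x',c)$ are $\|x\|$, $\|x'\|$, $\|x-x'\|$ and $p_i(x)$, multiplied by positive constants so that $\pi_j\le\pi_1$. With $e_j=(\cos2^{-j},\sin2^{-j})$, set
\[\|(r,w)\|=\sup_{j\ge1}\big(|\langle r,e_j\rangle|+\pi_j(w)\big),\qquad r\in\R^2,\ w\in X_1.\]
Only (ii) needs a proof. Let $T$ be a surjective linear isometry of $X$.

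A point $(r,w)\in B_X$ with $w\ne0$ is not extreme, since a far enough $c_0$-coordinate can be changed by $\pm\pi_1(w)/2$ without increasing any $\pi_j$. On the other hand, $\{(r,w)\in B_X\colon\langle r,e_1\rangle=1\}$ is a non-degenerate segment in $\R^2$, and its endpoints are extreme. So the extreme points of $B_X$ span $\R^2$, and $T(\R^2)=\R^2$.

The adjoint of $T|_{\R^2}$ preserves the closed convex hull of the vectors $\pm e_j$. The only non-isolated extreme points of this set are $\pm(1,0)$, and the only edge at $(1,0)$ joins it to $-e_1$. Hence $T|_{\R^2}=\pm\id$. Let $T'=\pm T$ be the identity on $\R^2$.

Fix $j$. Since $\sup_{i\ne j}|\langle e_i,e_j\rangle|<1$, for every $(r,w)$ and all small enough $|t|$ we have
\[\|(e_j+tr,tw)\|=1+t\langle r,e_j\rangle+|t|\pi_j(w).\]
If $T'(0,w)=(r,w')$, using both signs of $t$ gives $\langle r,e_j\rangle=0$ and $\pi_j(w')=\pi_j(w)$. Therefore $T'=\id\oplus T_1$, where $T_1$ preserves every $\pi_j$. Under the assumption of (ii), this forces $T'=T$. As $T_1$ preserves $\|x\|$ and $\|x'\|$, it acts on the two $X_0$-coordinates by two surjective isometries. They coincide because $T_1$ preserves $\|x-x'\|$, and they preserve every $p_i$.
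\end{proof}

\section{Exact lifting of isometries via left-universal operators}\label{S:3}

A \emph{$\delta$-embedding} is a linear map $\psi$ such that $(1-\delta)\|x\|\le\|\psi x\|\le(1+\delta)\|x\|$ for all $x$. A linear contraction $q\colon U\to Y$ has the \emph{left-Gurari\u\i\ property} if it satisfies the following condition.
\begin{enumerate}
\item[(G)] Let $F\subset U$ be a finite-dimensional subspace, let $F'$ be a finite-dimensional normed space containing $F$ isometrically, and let $q'\colon F'\to Y$ be a linear contraction extending $q|_F$. For every $\delta>0$ there is a $\delta$-embedding $\psi\colon F'\to U$ with $\psi|_F=\id$ and $q\psi=q'$.
\end{enumerate}
For every separable Banach space $Y$ there is such an operator with $U$ a separable Banach space. This is proved in \cite[Section 6]{CGK}; see \cite[Theorems 1.6 and 2.2]{GK} for the form stated here. Taking $F=\{0\}$ shows that $q$ is onto.

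\subsection{Lifts which fix a finite-dimensional subspace}
We run a back-and-forth argument on the dual ball. Functionals which almost norm $E$ will be matched with themselves. For the others there is enough room to correct small errors by taking convex combinations.

\begin{proof}[Proof of Theorem \ref{T:B}]
Equip $B=B_{U^*}$ with the weak$^*$ topology. The function $\nu(f)=\|f|_E\|$ is continuous on $B$, and the set
\[\Gamma=\{(y^*\gamma q,\,y^*q)\colon y^*\in B_{Y^*}\}\subset B\times B\]
is compact. Call a closed set $R\subset B\times B$ a \emph{coupling} if
\begin{itemize}
\item $R$ contains $\Gamma$, and both coordinate projections map $R$ onto $B$;
\item every $(f,f')\in R$ satisfies $f|_E=f'|_E$, and $f=f'$ if $\nu(f)=1$.
\end{itemize}
By the hypotheses on $\gamma$, the union of $\Gamma$ and the diagonal is a coupling. For a coupling $R$ and $u,u'\in U$, put
\[d_R(u,u')=\max\{|f(u)-f'(u')|\colon(f,f')\in R\}.\]

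\begin{claim}\label{C:couple}
Let $R$ be a coupling, let $u_1,\dots,u_n,u_1',\dots,u_n'\in U$, and let $0<\e<1$. There are a coupling $\widetilde R$ and $w_1,\dots,w_n\in U$ such that, for all $k\le n$,
\[d_{\widetilde R}(u_k,w_k)\le\e\quad\text{and}\quad\|w_k-u_k'\|\le d_R(u_k,u_k')+\e.\]
\end{claim}

Assume the claim for the moment. It gives $d_{\widetilde R}(u_k,u_k')\le d_R(u_k,u_k')+2\e$. We may thus keep finitely many strict upper bounds on the numbers $d_R(u_k,u_k')$, $k<n$, while finding a partner $w_n$ for a new vector $u_n$. The same holds with the two sides exchanged, because the flip of a coupling for $\gamma$ is a coupling for $\gamma^{-1}$.

Alternating sides, we obtain couplings $R_n$ and sequences $(u_k)$ and $(u_k')$, each having every point of $U$ as a cluster point, such that $d_{R_n}(u_k,u_k')<2^{-k}$ for $k\le n$. By the definition of a coupling, for all $k,l$ and all $e\in E$,
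\begin{gather*}
\big|\|u_k-u_l\|-\|u_k'-u_l'\|\big|\le2^{-k}+2^{-l},\\
\big|\|u_k-e\|-\|u_k'-e\|\big|\le2^{-k},\qquad\|\gamma qu_k-qu_k'\|\le2^{-k}.
\end{gather*}
Hence the cluster points of $(u_k,u_k')_k$ form the graph of a surjective isometry $g$ of $U$ which fixes $E$ pointwise and satisfies $qg=\gamma q$. It is linear by the Mazur--Ulam theorem.
\end{proof}

\begin{proof}[Proof of Claim \ref{C:couple}]
Let $C\ge1$ bound the norms of all the $u_k$ and $u_k'$. Let $\widetilde U$ be the normed space obtained from $U\oplus U$ and the seminorm
\[(u,u')\mapsto\max\{|f(u)+f'(u')|\colon(f,f')\in R\}\]
by dividing out its kernel. Both summands embed isometrically. We identify $U$ with the second one, and write $j\colon U\to\widetilde U$ for the first embedding. Then $j|_E=\id$ and $\|ju-u'\|=d_R(u,u')$. Since $\Gamma\subset R$, the formula $q'(u,u')=\gamma qu+qu'$ defines a contraction $\widetilde U\to Y$ extending $q$.

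The pairs $(f,f')\in R$ such that $|f(u_k)-f'(u_k)|\ge\e/4$ for some $k$ form a compact set on which $\nu(f)<1$. Choose $0<t<1$ with $\nu(f)\le1-2Ct$ on this set. It follows that
\begin{equation}\label{E:shell}
\|e\pm t(ju_k-u_k)\|\le1+t\e/4\qquad(e\in B_E,\ k\le n).
\end{equation}
Put $\eta=t\e/2$ and $\theta=\e/(3C)$. Take $0<\delta<1/2$ so small that
\[2C\delta\le\e,\qquad(1+\delta)(1+t\e/4)\le1+\eta,\qquad\frac{1-\theta}{1-\delta}+\theta(1-\eta)\le1.\]
Apply (G) to $F=E+\spn\{u_k,u_k'\colon k\le n\}$ and $F'=F+\spn\{ju_k\colon k\le n\}$. Let $\psi$ be the resulting $\delta$-embedding, and set $w_k=\psi ju_k$. Then $\|w_k\|\le2C$, $qw_k=\gamma qu_k$, and
\[\|w_k-u_k'\|\le(1+\delta)d_R(u_k,u_k')\le d_R(u_k,u_k')+\e.\]
By \eqref{E:shell}, $\|e\pm t(w_k-u_k)\|\le1+\eta$ for $e\in B_E$. If $f\in B$ and $\nu(f)\ge1-\eta$, we choose $e\in B_E$ with $f(e)\ge1-\eta$ and obtain
\begin{equation}\label{E:shell2}
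|f(w_k)-f(u_k)|\le2\eta/t=\e.
\end{equation}

Let $\widetilde R$ be the union of $\Gamma$, of $\{(f,f)\colon f\in B,\ \nu(f)\ge1-\eta\}$, and of
\[\{(f,f')\in B\times B\colon f|_E=f'|_E,\ \nu(f)\le1-\eta,\ \max_k|f(u_k)-f'(w_k)|\le\e\}.\]
We have $d_{\widetilde R}(u_k,w_k)\le\e$ by \eqref{E:shell2} and the identity $qw_k=\gamma qu_k$. To see that $\widetilde R$ is a coupling, it remains to show that each functional in $B$ with $\nu\le1-\eta$ occurs in both coordinates.

The restriction $J$ of $\psi j$ to $E+\spn\{u_k\colon k\le n\}$ is a $\delta$-embedding which fixes $E$ and maps $u_k$ to $w_k$. Let $f\in B$ with $\nu(f)\le1-\eta$. Take norm-preserving extensions $f_1,f_2\in U^*$ of $fJ^{-1}$ and $f|_E$, and put $f'=(1-\theta)f_1+\theta f_2$. By the choice of $\delta$ we have $f'\in B$. Moreover $f'|_E=f|_E$ and
\[|f'(w_k)-f(u_k)|=\theta|f_2(w_k)-f(u_k)|\le3C\theta=\e.\]
So $(f,f')\in\widetilde R$. If instead $f'$ is given, the same argument, applied to extensions of $f'J$ and $f'|_E$, produces $f$.
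\end{proof}

\subsection{Two vectors determine a face}
In the opposite direction, a suitable pair of vectors controls all the functionals which norm a given point of $Y$.

\begin{prop}\label{P:pin}
Let $q\colon U\to Y$ be an operator between separable Banach spaces with the left-Gurari\u\i\ property, and let $y\in Y$ have norm one. There are $a_1,a_2\in U$ such that every linear isometry $h\colon U\to U$ fixing $a_1$ and $a_2$ satisfies $y^*qh=y^*q$ for all $y^*\in B_{Y^*}$ with $y^*(y)=1$.
\end{prop}

\begin{proof}
Let $(y_j^*)$ be a sequence in $\{y^*\in B_{Y^*}\colon y^*(y)=1\}$ which has every element of this set as a weak$^*$ cluster point, and let $(d_l)$ be dense in $B_U$. For $j\ge1$, put
\[\theta_j=2^{-3^j},\qquad e_j=(\cos\theta_j,\sin\theta_j),\qquad t_j=\tfrac12(1-\cos\theta_j).\]
Let $e_0=(1,0)$ and $|r|_j=\max_{0\le i\le j}|\langle r,e_i\rangle|$ for $r\in\R^2$. Note that $|e_j|_{j-1}=1-2t_j$ and $\theta_{j+1}/t_j\to0$. We construct linear maps $A_j\colon\R^2\to U$, $j\ge0$, such that
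\begin{equation}\label{E:Aj}
qA_jr=\langle r,e_0\rangle y\quad\text{and}\quad\|A_jr\|\le(1+\theta_{j+1})|r|_j.
\end{equation}
By (G), $y$ has a preimage $u_0$ of norm at most $1+\theta_1$, and we set $A_0r=\langle r,e_0\rangle u_0$. Given $A_{j-1}$, define a seminorm on $U\oplus\R^2$ by
\[p(u,r)=\max\Big\{\Big\|u+\frac{A_{j-1}r}{1+\theta_j}\Big\|,\ \|qu+\langle r,e_0\rangle y\|,\ |y_j^*(qu)+\langle r,e_j\rangle|\Big\}.\]
Then $p(u,0)=\|u\|$, $p(0,r)\le|r|_j$ and $p(-A_{j-1}r,r)\le\theta_j|r|$. For $d\in B_U$, the first two terms of $p(t_jd,e_j)$ are at most $1-t_j$, so that
\[p(t_jd,e_j)=1+t_jy_j^*(qd).\]
Let $F=A_{j-1}(\R^2)+\spn\{d_1,\dots,d_j\}$, let $F'$ be $(F\oplus\R^2,p)$ modulo the kernel of $p$, and let $q'(u,r)=qu+\langle r,e_0\rangle y$. Property (G) gives a $\theta_{j+1}$-embedding $\psi$, and we put $A_jr=\psi(0,r)$. Then \eqref{E:Aj} holds, $\|A_j-A_{j-1}\|\le2\theta_j$, and
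\[\big|\|A_je_j+t_jd_l\|-1-t_jy_j^*(qd_l)\big|\le2\theta_{j+1}\qquad(l\le j).\]

The limit $A=\lim_jA_j$ satisfies $\|A-A_j\|\le4\theta_{j+1}$. Therefore
\begin{equation}\label{E:recover}
\lim_{j\to\infty}\Big(\frac{\|Ae_j+t_ju\|-1}{t_j}-y_j^*(qu)\Big)=0
\end{equation}
for $u=d_l$. These expressions are $2$-Lipschitz in $u$, so \eqref{E:recover} holds on $B_U$. Let $a_1,a_2$ span the range of $A$. If $h$ fixes them, then $\|Ae_j+t_jhu\|=\|Ae_j+t_ju\|$, and \eqref{E:recover} gives $y_j^*(qhu-qu)\to0$. We conclude by passing to cluster points.
\end{proof}

\subsection{The choice of the range}\label{S:Y}
Index an orthonormal basis $(e_\sigma)$ of $\ell_2$ by the non-empty finite binary words, and put $x_\mu=\sum_{n\ge1}2^{-n/2}e_{\mu|n}$ for $\mu\in2^\N$. These unit vectors are linearly independent and depend continuously on $\mu$. Let $Q_\mu$ be the orthogonal projection of $H$ onto the coordinates in $D_\mu$. The map $\mu\mapsto Q_\mu$ is strongly continuous. We define $Y$ to be $\ell_2\oplus H$ with the equivalent norm
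\[\|(x,z)\|=\max\Big\{(|x|^2+|z|^2)^{1/2},\ \max_{\mu\in2^\N}\big(|\langle x,x_\mu\rangle|+|Q_\mu z|\big)\Big\}.\]
The group $\cO$ acts isometrically on $Y$ by $\gamma(x,z)=(x,\gamma z)$.

From now on, $q\colon U\to Y$ is a fixed operator onto this space with the left-Gurari\u\i\ property, and $U$ is separable. For $u\in U$ we write $z(u)=(z_s(u))_{s\in\T}$ for the $H$-component of $qu$. For a finite-dimensional subspace $E\subset U$, the set
\[K(E)=\{\mu\in2^\N\colon(x_\mu,0)\in q(E)\}\]
is finite, by linear independence.

\begin{cor}\label{C:U}
The space $U$ has the following properties.
\begin{enumerate}
\item[(i)] Let $E\subset U$ be finite-dimensional. Assume that $\rho\in\cO$ fixes $z(E)$ pointwise, and that $\rho_s=\id$ whenever $s\in D_\mu$ and $\mu\in K(E)$. Then $\rho$ has a lift which fixes $E$ pointwise.
\item[(ii)] For each $\kappa\in2^\N$ there are $a_1,a_2\in U$ such that every linear isometry $h\colon U\to U$ fixing them satisfies $z_sh=z_s$ for all $s\in D_\kappa$.
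\end{enumerate}
\end{cor}

\begin{proof}
Identify $Y^*$ with $\ell_2\oplus H$. Let $\Delta$ be the union of the Hilbert unit ball and of the set of all $(\pm x_\mu,w)$ with $\mu\in2^\N$, $|w|\le1$ and $Q_\mu w=w$. It is weakly compact, and its closed convex hull is $B_{Y^*}$.

(i) By Theorem \ref{T:B}, it suffices to show that $\rho$ fixes every $y^*\in B_{Y^*}$ which takes the value $1$ at some norm-one vector $y=(x,z)\in q(E)$. For fixed $y$ these functionals form a closed face of $B_{Y^*}$. By the Krein--Milman theorem and Milman's converse, we may assume that $y^*\in\Delta$.

If $y^*$ lies in the Hilbert ball, then $y^*=y$, which is fixed. Otherwise $y^*=(\pm x_\mu,w)$, and
\[1=\pm\langle x,x_\mu\rangle+\langle Q_\mu z,w\rangle\le|\langle x,x_\mu\rangle|+|Q_\mu z|\le1.\]
If $Q_\mu z\ne0$, then $w=Q_\mu z/|Q_\mu z|$, which is fixed because $\rho$ fixes $z$ and commutes with $Q_\mu$. If $Q_\mu z=0$, then $|\langle x,x_\mu\rangle|=1$, so $y=\pm(x_\mu,0)$. In that case $\mu\in K(E)$, and again $\rho w=w$.

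(ii) Apply Proposition \ref{P:pin} to $y=(x_\kappa,0)$. This vector is normed by $(x_\kappa,0)$, and by $(x_\kappa,w)$ for every unit vector $w\in H_s$ with $s\in D_\kappa$. Now take differences.
\end{proof}

\section{Continuity of determinants via a space of paths}\label{S:4}

\subsection{The space $V$}
Determinants are constant along paths of orthogonal maps, and we use this to link $\det\gamma_{s[m]}$ with $\det\gamma_s$. The link has to remain invisible to a finite tuple at all but finitely many nodes. To achieve this, each family of paths also carries a sample of the values taken on the earlier families. Evaluation at any point of a late family will then be injective on a given finite-dimensional subspace.

Let $\N\cup\{\infty\}$ be the one-point compactification of $\N$, and put
\[L=(\N\cup\{\infty\})\times[0,1],\qquad o=(\infty,0),\qquad\partial L=(\N\times\{0\})\cup\{(\infty,1)\}.\]
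Enumerate $\T$ without repetition as $s_1,s_2,\dots$. Choose distinct pairs $(l_j,t_j)$, $j\in\N$, with $1\le l_j\le j$ and $t_j\in L\setminus(\partial L\cup\{o\})$, such that $\{t_j\colon l_j=l\}$ is dense in $L$ for every $l\in\N$. Define Euclidean spaces recursively by the orthogonal sums
\[A_l=\bigoplus_{j<l}W_{l_j},\qquad W_l=A_l\oplus\R^{|s_l|+2}.\]
The last summand is identified with each $H_{s_l[m]}$, and also with $H_{s_l}\oplus\R$. For $v=(\lambda,z,(v_l)_{l\in\N})$, where $\lambda\in\R$, $z\in H$ and $v_l\in C(L,W_l)$, put
\[P_lv=\big(2^{-j-1}v_{l_j}(t_j)\big)_{j<l}\in A_l.\]
This vector depends only on $v_1,\dots,v_{l-1}$, and $|P_lv|\le\frac12\max_{i<l}\|v_i\|_\infty$. Let $V$ be the space of all $v$ such that
\begin{gather}
v_l(m,0)=(P_lv,z_{s_l[m]}),\quad v_l(\infty,1)=(P_lv,z_{s_l},2^{-l}\lambda)\qquad(l,m\in\N),\label{E:V1}\\
\lim_{l\to\infty}\|v_l-P_lv\|_\infty=0,\label{E:V2}
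\end{gather}
with the norm $\max\{|\lambda|,|z|,\sup_l\|v_l\|_\infty\}$. We write $\lambda(v)$ and $z(v)$ for the first two components of $v$. By continuity, $v_l(o)=P_lv\in A_l$.

The estimate on $P_l$ shows that $v\mapsto(\lambda,z,(v_l-P_lv)_l)$ is an isomorphic embedding of $V$ into $\R\oplus H\oplus(\bigoplus_lC(L,W_l))_{c_0}$. By recursion on $l$, its range is the closed subspace of all $(\lambda,z,(w_l)_l)$ such that each $w_l$ agrees on $\partial L$ with the function
\[I_l(\lambda,z)(m,\tau)=(1-\tau)z_{s_l[m]}+\tau(z_{s_l},2^{-l}\lambda)\in\R^{|s_l|+2},\]
where $z_{s_l[\infty]}=0$. Thus $V$ is a separable Banach space.

The functions $I_l(\lambda,z)$ are continuous and tend uniformly to $0$, so every pair $(\lambda,z)$ occurs. Modifying $w_1,w_2,\dots$ successively away from the closed set $\partial L\cup\{o\}$, we can in addition prescribe finitely many values $v_l(t)$ with $t\notin\partial L\cup\{o\}$. In particular, $v\mapsto(\lambda(v),z(v),P_lv)$ maps $V$ onto $\R\oplus H\oplus A_l$. Together with \eqref{E:V1}, this shows that $v\mapsto v_l(t)$ maps $V$ onto $W_l$ for every $t\ne o$.

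\begin{defin}
Let $\gamma\in\cO$ and let $E$ be a subspace of $V$. A linear map $\varphi\colon E\to V$ is a \emph{$\gamma$-map} if, for all $v\in E$, $l\in\N$ and $t\in L$,
\[\lambda(\varphi v)=\lambda(v),\qquad z(\varphi v)=\gamma z(v),\qquad|(\varphi v)_l(t)|=|v_l(t)|.\]
\end{defin}

\begin{lem}\label{L:det}
If there is a $\gamma$-map defined on all of $V$, then $\det\gamma$ is continuous at every node of $\T$.
\end{lem}

\begin{proof}
Let $\varphi$ be such a map. For $t\ne o$ there is a unique $g_l(t)\in O(W_l)$ with $(\varphi v)_l(t)=g_l(t)v_l(t)$ for all $v\in V$. The map $g_l$ is continuous on $L\setminus\{o\}$, as one sees by choosing elements of $V$ whose values at a given point form a basis of $W_l$. With
\begin{equation}\label{E:G}
G_l=\bigoplus_{j<l}g_{l_j}(t_j)\in O(A_l)
\end{equation}
we have $P_l\varphi=G_lP_l$. So \eqref{E:V1} gives
\begin{equation}\label{E:ends}
g_l(m,0)=G_l\oplus\gamma_{s_l[m]}\quad(m\in\N),\qquad g_l(\infty,1)=G_l\oplus\gamma_{s_l}\oplus1.
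\end{equation}
For large $m$ we have $\det g_l(m,0)=\det g_l(m,1)=\det g_l(\infty,1)$, and therefore $\det\gamma_{s_l[m]}=\det\gamma_{s_l}$.
\end{proof}

\subsection{Extending maps between finite-dimensional subspaces}

\begin{defin}
Let $n\ge0$. A $\gamma$-map $\varphi$ on a finite-dimensional subspace $E\subset V$ is \emph{$n$-controlled} if the following hold.
\begin{enumerate}
\item[(C1)] For all $l>n$ and $t\in L$, the map $v\mapsto v_l(t)$ is injective on $E$.
\item[(C2)] There are continuous maps $g_l\colon L\setminus\{o\}\to O(W_l)$, $l\le n$, such that $(\varphi v)_l(t)=g_l(t)v_l(t)$ for $v\in E$ and $t\ne o$. With $G_l$ given by \eqref{E:G}, they satisfy \eqref{E:ends}, and $\lim_{t\to o}g_l(t)a=G_la$ for all $a\in A_l$.
\end{enumerate}
\end{defin}

In this situation $\varphi^{-1}\colon\varphi(E)\to V$ is an $n$-controlled $\gamma^{-1}$-map, as witnessed by the maps $g_l(t)^{-1}$.

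\begin{prop}\label{P:ext}
Let $\varphi$ be an $n$-controlled $\gamma$-map on $E$, and let $E\subset E'\subset V$ with $E'$ finite-dimensional. There is $n'\ge n$ such that $\varphi$ extends to an $n'$-controlled $\gamma'$-map on $E'$ for every $\gamma'\in\cO$ which satisfies the following conditions:
\begin{enumerate}
\item[(i)] $\gamma'=\gamma$ on $z(E)$;
\item[(ii)] $\gamma'_s=\gamma_s$ whenever $s=s_l$ or $s=s_l[m]$, with $l\le n$ and $m\in\N$;
\item[(iii)] $\det\gamma'$ is continuous at $s_l$ for $n<l\le n'$.
\end{enumerate}
\end{prop}

It matters that $n'$ is chosen before $\gamma'$. We first show that, on a single copy of $L$, the determinant is the only obstruction.

\begin{lem}\label{L:frames}
Let $A$ be a subspace of a Euclidean space $W$, and let $G\in O(A)$. Let $M,M'\colon L\to W^r$ be continuous, with $M(o)\in A^r$. Assume that, for each $t$, the tuples $M(t)$ and $M'(t)$ are linearly independent and have the same Gram matrix. Let $h_m\in O(W)$, $m\in\N\cup\{\infty\}$, be extensions of $G$ such that
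\[h_mM(m,0)=M'(m,0)\quad(m\in\N),\qquad h_\infty M(\infty,1)=M'(\infty,1),\]
and $\det h_m=\det h_\infty$ for large $m$. Then there is a continuous map $g\colon L\setminus\{o\}\to O(W)$ such that $gM=M'$, $g(m,0)=h_m$ for $m\in\N$, $g(\infty,1)=h_\infty$, and $\lim_{t\to o}g(t)a=Ga$ for $a\in A$.
\end{lem}

\begin{proof}
By the Gram--Schmidt procedure, we may assume that all the tuples are orthonormal. Letting $m\to\infty$ gives $M'(o)=GM(o)=h_\infty M(o)$. The map $\Omega\mapsto\Omega M(o)$, from $O(W)$ to the space of orthonormal $r$-tuples, is a locally trivial bundle. Lifting first over $(\N\cup\{\infty\})\times\{0\}$ by means of a local section, and then using the homotopy lifting property, we find continuous maps $\Omega,\Omega'\colon L\to O(W)$ with
\[M(t)=\Omega(t)M(o),\quad M'(t)=\Omega'(t)M(o),\quad\Omega(o)=\id,\quad\Omega'(o)=h_\infty.\]

We look for $g$ in the form $\Omega'k\Omega^{-1}$, where each $k(t)\in O(W)$ fixes $M(o)$. The values required of $k$ on $\partial L$ are
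\[k_m=\Omega'(m,0)^{-1}h_m\Omega(m,0),\qquad k_\infty=\Omega'(\infty,1)^{-1}h_\infty\Omega(\infty,1),\]
and they do fix $M(o)$. Let $K$ and $K_0\subset K$ be the pointwise stabilizers of $M(o)$ and of $A$ in $SO(W)$. Both are special orthogonal groups, hence path connected and locally path connected.

We have $k_\infty\in K$, and $k_m\in K$ for large $m$ by the assumption on determinants. Also $k_ma\to a$ for $a\in A$, so every cluster point of $(k_m)$ lies in $K_0$. Hence there is $m_0>2$ such that, for $m_0\le m<\infty$, we can write $k_m=k_m'k_m''$ with $k_m''\in K_0$, $k_m'\in K$ and $k_m'\to\id$. Join $k_m''$ to $\id$ by a path in $K_0$, and join $k_m'$ to $\id$ by a path in $K$ whose diameter tends to $0$ as $m\to\infty$.

For these $m$, let $k$ follow the product of the two paths on $\{m\}\times[0,1/m]$. Put $k=\id$ on $\{m\}\times[1/m,1/2]$ and on $\{\infty\}\times(0,1/2]$. On $\{m\}\times[1/2,1]$, for $m_0\le m\le\infty$, let $k$ follow one fixed path in $K$ from $\id$ to $k_\infty$. For $m<m_0$, put $k(m,\tau)=k_m$. Then $k$ is continuous on $L\setminus\{o\}$, and $k(t)a\to a$ as $t\to o$ for $a\in A$. The map $g=\Omega'k\Omega^{-1}$ is as required.
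\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ext}]
Let $v^1,\dots,v^k$ be a basis of $E'$ whose first $r$ vectors form a basis of $E$. Let $\Gamma_l$ be the Gram matrix of $(P_lv^i)_{i\le k}$. For $v\in V$, the sequence $(|P_lv|)_l$ is non-decreasing and bounded. If it vanishes identically, then $v=0$, by the density of the sample points and \eqref{E:V1}. Hence $\Gamma_l$ converges to a positive definite matrix $\Gamma_\infty$.

Let $\delta_l$ be the largest of the numbers $\|(\varphi v^i)_l-P_l\varphi v^i\|_\infty$ for $i\le r$, and of the numbers
\[\|v^i_l-P_lv^i\|_\infty,\qquad\sup_m|z_{s_l[m]}(v^i)|+|z_{s_l}(v^i)|+2^{-l}|\lambda(v^i)|\]
for $i\le k$. Then $\delta_l\to0$. Call a $k$-tuple in $W_l$ \emph{$l$-close} if it lies, entry by entry, within $\delta_l$ of a tuple with Gram matrix $\Gamma_l$. The Gram matrices of $l$-close tuples tend to $\Gamma_\infty$ uniformly as $l\to\infty$. Choose $n'\ge n$ so that all $l$-close tuples are linearly independent when $l>n'$. This choice does not involve $\gamma'$, and it gives (C1) for $E'$ and $n'$.

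Now let $\gamma'$ satisfy (i)--(iii). By (i) and (ii), $\varphi$ is also an $n$-controlled $\gamma'$-map, with the same $g_1,\dots,g_n$. For $v\in E'$ we set $\lambda(\varphi'v)=\lambda(v)$ and $z(\varphi'v)=\gamma'z(v)$, and we define $(\varphi'v)_l$ by recursion on $l$.

\smallskip\noindent\emph{Case 1: $l\le n'$.} If $l\le n$, the map $g_l$ is already given. If $l>n$, define $G_l$ by \eqref{E:G}, so that $P_l\varphi=G_lP_l$ on $E$. We obtain $g_l$ by applying Lemma \ref{L:frames} to $A_l\subset W_l$, to the tuples $(v^i_l(t))_{i\le r}$ and $((\varphi v^i)_l(t))_{i\le r}$, and to
\[h_m=G_l\oplus\gamma'_{s_l[m]},\qquad h_\infty=G_l\oplus\gamma'_{s_l}\oplus1.\]
Its hypotheses follow from (C1) for $E$, from \eqref{E:V1} and from (iii).

In both situations we put $(\varphi'v)_l(t)=g_l(t)v_l(t)$ for $t\ne o$, and $(\varphi'v)_l(o)=G_lP_lv$. This function is continuous at $o$, because
\[|g_l(t)v_l(t)-G_lP_lv|\le|v_l(t)-v_l(o)|+|g_l(t)P_lv-G_lP_lv|.\]
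It satisfies \eqref{E:V1}, it has the same pointwise norm as $v_l$, and it equals $(\varphi v)_l$ if $v\in E$.

\smallskip\noindent\emph{Case 2: $l>n'$.} The vector $P_l'v=P_l\varphi'v$ is already defined. It is linear in $v$ and satisfies $|P_l'v|=|P_lv|$. Let $M(t)$ be the matrix with columns $v^i_l(t)$, $i\le k$. Let $\widetilde M(t)$ be the matrix with columns
\[(\varphi v^i)_l(t)\quad(i\le r),\qquad P_l'v^i+I_l\big(\lambda(v^i),\gamma'z(v^i)\big)(t)\quad(r<i\le k).\]
Both tuples are $l$-close, hence linearly independent. The columns of $\widetilde M$ have the values on $\partial L$ required by \eqref{E:V1}, and it remains to correct their Gram matrix.

Let $R(t)$ and $\widetilde R(t)$ be the upper triangular matrices with positive diagonal such that $R^TR=M^TM$ and $\widetilde R^T\widetilde R=\widetilde M^T\widetilde M$. They depend continuously on the two Gram matrices. We define $(\varphi'v^i)_l(t)$ to be the $i$-th column of
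\[M'(t)=\widetilde M(t)\widetilde R(t)^{-1}R(t),\]
and extend linearly. The matrices $M'$ and $M$ have the same Gram matrix, so pointwise norms are preserved. The leading $r\times r$ blocks of $R$ and $\widetilde R$ agree, so the first $r$ columns of $M'$ are those of $\widetilde M$, and we have extended $\varphi$. On $\partial L$ we have $R=\widetilde R$, so $M'=\widetilde M$ there and \eqref{E:V1} holds.

\smallskip
Finally, $\widetilde R^{-1}R$ tends to the identity uniformly on $L$ as $l\to\infty$, since both Gram matrices tend to $\Gamma_\infty$. Hence $\|(\varphi'v^i)_l-P_l'v^i\|_\infty\to0$, which is \eqref{E:V2}. Thus $\varphi'$ takes its values in $V$, and it is an $n'$-controlled $\gamma'$-map.
\end{proof}

\section{Uncountable Scott rank}\label{S:5}

Let $Z$ be a separable Banach space. We glue $U$ and $V$ along $H$, and define
\[X_0=\{(u,v,w)\in U\oplus_\infty V\oplus_\infty Z\colon z(u)=z(v)\}.\]
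Both maps $z$ are onto $H$, so the coordinate projections of $X_0$ to $U$ and to $V$ are onto. Let $X$ be the space given by Lemma \ref{L:name} for $X_0$ and the seminorms
\begin{equation}\label{E:semi}
\|u\|,\quad\|v\|,\quad|\lambda(v)|,\quad|z_s(v)|\ \ (s\in\T),\quad|v_{l_j}(t_j)|\ \ (j\in\N).
\end{equation}
It is separable and contains a $1$-complemented isometric copy of $Z$. No ordinal has entered its construction.

\begin{proof}[Proof of Theorem \ref{T:A}]
Fix $\xi<\omega_1$. Let $\kappa$ and the sets $\cP(N,\zeta)$ be given by Lemma \ref{L:signs} for $\xi_0=\xi+1$. For a finite-dimensional subspace $E\subset X_0$, denote by $E_U$ and $E_V$ its projections to $U$ and $V$. For $\zeta\le\xi_0$, say that $\Phi\colon E\to X_0$ is \emph{$\zeta$-good} if $\Phi(u,v,w)=(gu,\varphi v,w)$, where for some $\gamma\in\cO$ and some integers $n,N\ge0$:
\begin{enumerate}
\item[(1)] $g$ is a lift of $\gamma$, and $\varphi$ is an $n$-controlled $\gamma$-map on $E_V$;
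\item[(2)] $\det\gamma\in\cP(N,\zeta)$;
\item[(3)] $N\ge\dim E$, $N>|s_l|$ for all $l\le n$, and $\mu|N\ne\kappa|N$ for all $\mu\in K(E_U)\setminus\{\kappa\}$.
\end{enumerate}
A $\zeta$-good map preserves the norm and the seminorms \eqref{E:semi}. Its inverse is $\zeta$-good as well, since $\det\gamma^{-1}=\det\gamma$ and $K(gE_U)=K(E_U)$. By Lemma \ref{L:signs}(a) and Corollary \ref{C:U}(i), the map on $E=\{0\}$ is $\xi_0$-good, with $n=N=0$.

\begin{claim}\label{C:step}
Let $\Phi$ be $\zeta$-good on $E$, let $\zeta'<\zeta$, and let $E\subset E'\subset X_0$ with $E'$ finite-dimensional. Then $\Phi$ has a $\zeta'$-good extension to $E'$.
\end{claim}

To prove the claim, let $n'$ be given by Proposition \ref{P:ext} for $\varphi$ and $E_V'$. Since $K(E_U')$ is finite, some $N'>N$ satisfies (3) for $E'$ and $n'$. Let $\beta'\in\cP(N',\zeta')$ be given by Lemma \ref{L:signs}(c) for $\beta=\det\gamma$. If $\beta'(s)=\beta(s)$, put $\rho_s=\id$. Otherwise $\dim H_s>N\ge\dim E$, and we let $\rho_s$ be the reflection of $H_s$ in a hyperplane containing $z_s(E_U)=z_s(E_V)$.

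By (3) and the choice of $\beta'$, we have $\rho_s=\id$ for all $s\in D_\mu$ with $\mu\in K(E_U)$. Corollary \ref{C:U}(i) gives a lift $h$ of $\rho$ which fixes $E_U$ pointwise. Then $g'=gh$ is a lift of $\gamma'=\gamma\rho$, it agrees with $g$ on $E_U$, and $\det\gamma'=\beta'$.

Moreover, $\gamma'$ satisfies the three conditions of Proposition \ref{P:ext}. The first holds because $\rho$ fixes $z(E_V)$. The second holds because $\rho_s=\id$ for $|s|\le N$. The third follows from Lemma \ref{L:signs}(b), as $N'>|s_l|$ for $l\le n'$. So $\varphi$ extends to an $n'$-controlled $\gamma'$-map $\varphi'$ on $E_V'$. For $(u,v,w)\in E'$ we have $z(g'u)=\gamma'z(u)=z(\varphi'v)$. Hence $(u,v,w)\mapsto(g'u,\varphi'v,w)$ maps $E'$ into $X_0$, and the claim is proved.

\smallskip
It follows by induction on $\zeta$ that, if $\Phi$ is $\zeta$-good on $E$, then
\begin{equation}\label{E:equiv}
\bar x\equiv^{\lin}_\zeta\widehat\Phi\bar x\quad\text{for every tuple }\bar x\text{ in }\widehat E.
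\end{equation}
Indeed, the case $\zeta=0$ is Lemma \ref{L:name}(i). Given $\zeta'<\zeta$ and $c\in X$, we take a $\zeta'$-good extension $\Phi'$ to a subspace $E'$ with $c\in\widehat{E'}$, and answer $c$ with $\widehat{\Phi'}c$. Moves on the other side are answered by extending $\Phi^{-1}$.

Let $a_1,a_2\in U$ be given by Corollary \ref{C:U}(ii) for $\kappa$. For $i=1,2$, choose $v^i\in V$ with $\lambda(v^i)=1$ and $z(v^i)=z(a_i)$, and put $x_i=(a_i,v^i,0)\in X_0$. By Claim \ref{C:step} there is a $\xi$-good map $\Phi$ on $\spn\{x_1,x_2\}$. Let $g$, $\gamma$ and $N$ be as in its definition. Fix $0\ne r\in\R^2$, and set
\[a=(r,x_1,x_2,0),\qquad b=(r,\Phi x_1,\Phi x_2,0).\]
By \eqref{E:equiv}, $a\equiv^{\lin}_\xi b$, and this remains true after dividing both vectors by their common norm.

Suppose that a surjective linear isometry of $X$ maps $a$ to $b$. By Lemma \ref{L:name}(ii), there is a surjective linear isometry $T$ of $X_0$ which preserves the seminorms \eqref{E:semi} and agrees with $\Phi$ at $x_1$ and $x_2$. It induces surjective linear isometries $\widetilde g$ of $U$ and $\widetilde\varphi$ of $V$, and an element $\widetilde\gamma\in\cO$, such that
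\[z\widetilde g=\widetilde\gamma z,\qquad z\widetilde\varphi=\widetilde\gamma z,\qquad\lambda\widetilde\varphi=\pm\lambda.\]
The sign is $+$, because $\lambda(\widetilde\varphi v^1)=1$. The sample points are dense in each copy of $L$, so $\widetilde\varphi$ is a $\widetilde\gamma$-map on $V$. By Lemma \ref{L:det}, $\det\widetilde\gamma$ is continuous at every node.

On the other hand, $g^{-1}\widetilde g$ fixes $a_1$ and $a_2$. For $s\in D_\kappa$ we therefore have, on $U$,
\[z_s=z_sg^{-1}\widetilde g=\gamma_s^{-1}\widetilde\gamma_sz_s,\]
and so $\widetilde\gamma_s=\gamma_s$. Thus $\det\widetilde\gamma$ agrees on $D_\kappa$ with $\det\gamma\in\cP(N,\xi)$, contradicting Lemma \ref{L:signs}(d).

We have shown that $a\equiv^{\lin}_\xi b$ and $(0,a)\equiv_\xi(0,b)$, while, by the Mazur--Ulam theorem, $(0,a)$ and $(0,b)$ are not conjugate. By Proposition \ref{P:bound}, neither hierarchy of relations is constant from $\xi$ on. Since $\xi<\omega_1$ was arbitrary and both ranks are at most $\omega_1$, we conclude that $\sr(X)=\sr^{\lin}(X)=\omega_1$.
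\end{proof}

\begin{cor}
The orbit equivalence relation of the linear isometry group of $X$ on the unit sphere of $X$ is not Borel.
\end{cor}

\begin{proof}
Otherwise Proposition \ref{P:bound} would apply to the set of all $((0,a),(0,b))$, where $a$ and $b$ are unit vectors in different orbits. This contradicts Theorem \ref{T:A}.
\end{proof}

The space $X$ is far from being reflexive, and supremum norms are used in an essential way in both of its parts. We leave the following question open.

\begin{prob}
Does every separable reflexive Banach space have countable Scott rank? Is this true at least for the equivalent norms on $\ell_2$?
\end{prob}

\end{document}
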